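\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\gg}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NF}{\mathrm{NF}}
\DeclareMathOperator{\Sym}{Sym}

\title{Non-free lines on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

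\begin{document}

\begin{abstract}
Let $X\subset\pp^n$ be an arbitrary smooth complex hypersurface of degree $d\geq 3$. We show that the lines on $X$ whose normal bundle has a negative summand form a family of dimension at most $n-3$ if $n\leq 2d+3$, or if $d\leq 5$, or if the Fano scheme of lines has a small singular locus. This bound is sharp, and for $n\geq d$ it is the expected dimension. For all $n$, we prove the same bound for each such splitting type that has at most one trivial summand, or at most three summands other than $\O(1)$, or few such summands compared with $d^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subset\pp^n$ is a smooth complex hypersurface of degree $d\geq3$, with $n\geq 3$, and $F(X)\subset\gg(1,n)$ is its Fano scheme of lines. The normal bundle of a line $L\subset X$ has the form
\[N_{L/X}\cong\O(a_1)\oplus\cdots\oplus\O(a_{n-2}),\qquad a_1\leq\cdots\leq a_{n-2}\leq1,\qquad \sum a_i=n-d-1.\]
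We write $F_{\vec a}(X)$ for the locus of lines of splitting type $\vec a=(a_1,\ldots,a_{n-2})$. A line, or its splitting type, is \emph{non-free} if $a_1<0$. There is at most one free splitting type, and its stratum is open in $F(X)$ and smooth of dimension $2n-d-3$. The remaining strata make up the closed set
\[\NF(X):=\bigcup_{a_1<0}F_{\vec a}(X).\]
For $n\geq d$, this is a degeneracy locus of expected dimension $n-3$. We will use two invariants of a splitting type,
\[r=r(\vec a):=1+\#\{i:a_i\neq 1\}\qquad\text{and}\qquad z=z(\vec a):=\#\{i:a_i=0\}.\]

Larson \cite{La} proved that the strata $F_{\vec a}(X)$ have the expected dimension when $X$ is general, and computed their classes. For arbitrary smooth $X$ and non-free $\vec a$, she proved that $\dim F_{\vec a}(X)\leq n-3$ if $r=2$, extending a result of Clemens and Griffiths on cubics \cite{CG}, and that $\dim F_{\vec a}(X)\leq n-1$ if $r=3$.

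Two later results apply to every non-free type. Non-free lines do not cover $X$, so a theorem of Beheshti and Riedl \cite[Theorem 2.4]{BR} gives
\[\dim F_{\vec a}(X)\leq n+r-4\qquad\text{and}\qquad\dim\NF(X)\leq n+d-5;\]
see \cite{BMR} for a version in positive characteristic. For the same reason, the estimate with which Yu recently proved the Debarre--de Jong conjecture \cite[Theorem 1.4]{Yu} gives
\[\dim\NF(X)\leq\max\{n-3,\ 2n-d-5\}.\]
Yu's bound equals $n-3$ when $n\leq d+2$. We prove the following.

\begin{Theorem}\label{A}
For every smooth $X$,
\[\dim\NF(X)\leq\max\bigl\{n-3,\ \min\{2n-2d-6,\ n+d-8\}\bigr\}.\]
In particular, $\dim\NF(X)\leq n-3$ if $n\leq 2d+3$ or $d\leq5$.
\end{Theorem}

\begin{Theorem}\label{B}
For every smooth $X$ and every non-free splitting type $\vec a$,
\[\dim F_{\vec a}(X)\leq n-3+\max\left\{0,\ \min\left\{r-4,\ z-1-\left\lfloor\frac{(d-1-z)^2}{r(r-1)}\right\rfloor\right\}\right\}.\]
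In particular, $\dim F_{\vec a}(X)\leq n-3$ if $r\leq4$, or $z\leq1$, or $d\geq r^{3/2}+r$.
\end{Theorem}

\begin{Theorem}\label{C}
Suppose that $n\geq d$ and that the singular locus of the scheme $F(X)$ is empty or has dimension at most $n-d$. Then $\dim\NF(X)\leq n-3$.
\end{Theorem}

The number $n-3$ cannot be lowered. For each $r$ with $2\leq r\leq\min\{d-1,(n+1)/2\}$, the Fermat hypersurface has a stratum of dimension $n-3$ with $r(\vec a)=r$ (Example \ref{fermat}). Thus Theorem \ref{B} replaces Larson's bound $n-1$ for $r=3$ by a bound that is optimal for all $n\geq5$. The theorems also remove the word ``general'' from her dimension and class statements for the locus of all non-free lines, in the following cases. Here $\mathcal S$ and $\mathcal Q$ are the universal subbundle and quotient bundle on $\gg(1,n)$.

\begin{Corollary}\label{D}
Let $X$ be smooth, with $n\geq d$.
\begin{enumerate}
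\item Suppose that $n\leq2d+3$, or $d\leq 5$, or the hypothesis of Theorem \ref{C} holds. Then $\NF(X)$, with its determinantal scheme structure, is non-empty and Cohen--Macaulay of pure dimension $n-3$. Its class in $\gg(1,n)$ is
\[c_{d+1}(\Sym^d\mathcal S^*)\cdot\left\{\frac{c(\mathcal Q^*)}{c(\Sym^{d-1}\mathcal S)}\right\}_{n-d}.\]
\item The singular locus of $F(X)$ has codimension at least $\min\{n-d,\,d+3\}$. If $n\geq d+4$, then $F(X)$ is locally factorial.
\end{enumerate}
\end{Corollary}

\begin{Example}
For $d=10$ and $n=23$, the Fano scheme has dimension $33$. The bounds on $\dim \NF(X)$ quoted from \cite{Yu} and \cite{BR} are $31$ and $28$. By Corollary \ref{D}, the dimension is $20$ for every smooth $X$.
\end{Example}

\begin{remark}
We expect that $\dim\NF(X)\leq n-3$ for all smooth $X$, but we do not prove this. A counterexample would need $d\geq6$, $n\geq2d+4$, and a Fano scheme that is singular in dimension at least $n-d+1$.
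\end{remark}

Our setting is that of Landsberg and Tommasi \cite{LT} and Yu \cite{Yu}. A family of at least $n-2$ parameters of non-free lines sweeps out a variety $Y\subset X$, of codimension $c$ say. One restricts the conormal sheaf of $Y$ to a cone of lines through a general point. Yu shows by a Chern class computation that the Gauss map of $Y$ has degree at least $d-1$ on these lines. We recast his computation as a slope inequality and add two arguments. The first shows that if this degree is at most $2(d-1)-c$, then the conormal sequence of $Y\subset X\subset\pp^n$ splits on the cone, which forces the lines to be free. The second filters normal vector fields by their order of vanishing at the vertex, and gives a lower bound for $c$.

Section \ref{sec-fam} attaches numerical invariants to a family of non-free lines, and Section \ref{sec-cone} proves the slope inequalities. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec-AB}, and Theorem \ref{C} in Section \ref{sec-C}. Section \ref{sec-class} treats the Fermat hypersurface and Corollary \ref{D}.

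\section{Families of non-free lines}\label{sec-fam}

Projective spaces and bundles parameterize one-dimensional subspaces. Write $\pp^n=\pp V$, let $f$ be an equation of $X$, and set $D=d-1$. Since $X$ is smooth, the gradient of $f$ vanishes nowhere on $\pp^n$. It defines an exact sequence of vector bundles
\begin{equation}\label{G}
0\longrightarrow\O(-D)\xrightarrow{\ \nabla f\ }V^*\otimes\O\longrightarrow\G\longrightarrow0.
\end{equation}
Let $L=\pp W\subset X$ be a line of type $\vec a$. Along $L$ the gradient takes values in $(V/W)^*$, and the dual of the normal bundle sequence, twisted by $\O(1)$, is
\[0\longrightarrow\O_L(-D)\longrightarrow(V/W)^*\otimes\O_L\longrightarrow N_{L/X}^*(1)\longrightarrow0.\]
Hence
\begin{equation}\label{GL}
\G|_L\cong\O^2\oplus\bigoplus_i\O(1-a_i),\qquad \sum_i(1-a_i)=D.
\end{equation}
The restrictions to $L$ of the partial derivatives of $f$ span a space of dimension $n-1-h^0(N_{L/X}(-1))=r$. By \eqref{GL}, the line is non-free if and only if $r\leq D$. We write $\nu$ for the number of negative entries of $\vec a$, so that $r=\nu+z+1$.

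From now until the end of Section \ref{sec-C}, the type $\vec a$ is non-free and $B$ is the closure of an irreducible component of $F_{\vec a}(X)$, with its reduced structure. Let
\[I=\{(L,p)\in B\times X:p\in L\},\]
and let $Y$ be the image of $I$ in $X$. Let $c$ be the codimension of $Y$ in $X$, and let $k$ be the dimension of a general fiber of $I\to Y$. Then
\begin{equation}\label{dimB}
\dim B=n-2-c+k.
\end{equation}
So $\dim B>n-3$ exactly when $k\geq c$.

We call $(L,p)\in I$ a \emph{general pair} if it lies in a fixed dense open subset of $I$ on which the following hold:
\begin{itemize}
\item $L$ has type $\vec a$, the varieties $B$ and $Y$ are smooth at $L$ and $p$, and $I\to Y$ is smooth at $(L,p)$;
\item the linear series on $L$ spanned by the partial derivatives of $f$ has vanishing orders $0,1,\ldots,r-1$ at $p$.
\end{itemize}
Such an open set exists because the characteristic is zero.

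\subsection{The conormal sheaf along a line}
On the smooth locus $Y_{\mathrm{sm}}$, let $\E_Y\subset V^*\otimes\O$ be the annihilator of the affine tangent spaces of $Y$. It is a subbundle of rank $c+1$ and contains the image of $\nabla f$. If $(L,p)$ is a general pair, the restriction of $\E_Y$ to $L\cap Y_{\mathrm{sm}}$ extends uniquely to a subbundle $\E_L\subset V^*\otimes\O_L$. Put
\[\F_L=\E_L/\O_L(-D),\qquad\U_L=(V^*\otimes\O_L)/\E_L,\qquad e=\deg\U_L.\]
Then $\F_L$ has rank $c$ and degree $D-e$, and there is an exact sequence
\begin{equation}\label{FGU}
0\longrightarrow\F_L\longrightarrow\G|_L\longrightarrow\U_L\longrightarrow0.
\end{equation}
After shrinking the set of general pairs, the splitting types of these bundles do not depend on $L$. Let $b$ be the sum of the degrees of the positive summands of $\F_L$, and let $w$ be the number of its negative summands. The first part of the next lemma is \cite[Proposition 2.1]{Yu}.

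\begin{Lemma}\label{line}
Let $(L,p)$ be a general pair.
\begin{enumerate}
\item $\U_L\cong\O(1)^e\oplus\O^{n-c-e}$, and $e\leq n-2-c-k$.
\item $\F_L$ contains the $\nu$ summands of $\G|_L$ of degree at least $2$. In particular, $b\geq D-z\geq 2$ and $c\geq\nu+w\geq 1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The subbundle $\U_L^*\subset V\otimes\O_L$ contains $W\otimes\O_L$. So $\U_L^*\cong\O^2\oplus M(-1)$, where $M$ is a subbundle of $N_{L/\pp^n}\cong\O(1)^{n-1}$ of rank $n-2-c$, whose fiber at a general point $q\in L$ is $T_qY/T_qL$. Because $I\to Y$ is smooth at $(L,q)$, this fiber is the set of values at $q$ of the sections in $T_LB\subset H^0(N_{L/\pp^n})$. Thus $T_LB\subset H^0(M)$, and $M$ is generically generated by its sections. All summands of $M$ therefore have degree $0$ or $1$, so $M\cong\O^e\oplus\O(1)^{n-2-c-e}$. Now $\dim B\leq h^0(M)=2(n-2-c)-e$, and \eqref{dimB} gives (1).

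By (1), a line bundle of degree at least $2$ has no non-zero map to $\U_L$. Part (2) follows from \eqref{GL} and \eqref{FGU}.
\end{proof}

\subsection{Lines through a general point}
Fix a general pair $(L_0,p)$. Let $C_0$ be the irreducible component through $L_0$ of the fiber of $I\to Y$ over $p$. It is projective of dimension $k$, and $(L,p)$ is a general pair for general $L\in C_0$. We also write $p$ for a vector representing the point, and choose a decomposition $V=\cc p\oplus V'$, so that $C_0\subset\pp V'$. Expand
\begin{equation}\label{taylor}
\nabla f(sp+y)=\sum_{i=0}^Ds^{D-i}g_i(y),\qquad s\in\cc,\ y\in V',
\end{equation}
where $g_i:V'\to V^*$ is homogeneous of degree $i$. For general $[y]\in C_0$, the condition on vanishing orders says that
\begin{equation}\label{basis}
g_0(y),\ldots,g_{r-1}(y)\ \text{ form a basis of }\ \langle g_0(y),\ldots,g_D(y)\rangle.
\end{equation}
Beheshti and Riedl prove that $k\leq r-1$ \cite[Lemma 2.1 and Theorem 2.4]{BR}. Running their argument on the cone over $C_0$, and not on $C_0$ itself, gains one.

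\begin{Lemma}\label{kr}
We have $k\leq r-2$.
\end{Lemma}

\begin{proof}
Consider the closed set
\[\Theta=\Bigl\{([sp+y],u)\in\pp^n\times\cc^r:\nabla f(sp+y)=\sum_{i=0}^{r-1}u_is^{D-i}g_i(y)\Bigr\}.\]
Since $r\leq D$, the sum vanishes on the hyperplane $s=0$, while $\nabla f$ vanishes nowhere. So the fibers of the proper map $\Theta\to\cc^r$ miss a hyperplane and are finite. The fiber over $0$ is empty, so the image is a proper closed subset and $\dim\Theta\leq r-1$. By \eqref{basis}, the image of $\Theta$ in $\pp^n$ contains a dense subset of the union of the lines in $C_0$. This union has dimension $k+1$.
\end{proof}

\section{Slopes on the cone}\label{sec-cone}

In this section we assume that $k\geq c$. Let $C\to C_0$ be a projective resolution of singularities, and let $H$ be the pullback to $C$ of the hyperplane class of $\pp V'$. The family of lines over $C$ is
\[\pi:S=\pp(\O_C\oplus\O_C(-H))\longrightarrow C.\]
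It is smooth of dimension $k+1$, and the natural map $\phi:S\to Y$ is birational onto its image. So the pullback $h$ of the hyperplane class is nef and big. The section $Z=\pp(\O_C)\cong C$ is contracted to $p$. We have
\[Z\sim h-\pi^*H,\qquad h|_Z=0,\qquad Z|_Z=-H,\qquad\pi_*\O(jh)=\bigoplus_{i=0}^j\O(iH),\]
where the summand $\O(iH)$ consists of forms vanishing to order $i$ along $Z$.

Define the degree of a coherent sheaf $\A$ to be $c_1(\A)h^k/h^{k+1}$ on $S$, and $c_1(\A)H^{k-1}/H^k$ on $C$. Effective divisors and torsion sheaves have non-negative degree. Every divisor class on $S$ has the form $ah+\pi^*\Lambda$, where $a$ is its degree on a fiber and $\Lambda$ is its restriction to $Z$. Since $h^2=h\cdot\pi^*H$,
\begin{equation}\label{deg}
\deg(ah+\pi^*\Lambda)=a+\deg\Lambda.
\end{equation}

Let $\E\subset V^*\otimes\O_S$ be the saturated subsheaf that agrees with $\phi^*\E_Y$ on the neighborhood $\phi^{-1}(Y_{\mathrm{sm}})$ of $Z$. It contains $\O(-Dh)$. Put
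\[\F=\E/\O(-Dh)\qquad\text{and}\qquad\U=(V^*\otimes\O_S)/\E.\]
We write $\G$ also for $\phi^*\G$, so that $\F$ is the kernel of $\G\to\U$. The sheaf $\U$ is torsion-free. Hence $\E$, $\F$ and $\U$ are locally free on an open set $S^\circ\supset Z$ whose complement has codimension at least $2$. A general fiber $L$ of $\pi$ avoids any given closed set of codimension $2$, and on it these sheaves restrict to $\E_L$, $\F_L$ and $\U_L$. Their restrictions to $Z$ are trivial. As in \cite[Section 4]{Yu}, it follows that
\begin{equation}\label{det}
\det\E\cong\O(-eh).
\end{equation}

\begin{Lemma}\label{slopeU}
Every subsheaf $\A\subset\U$ satisfies $\deg\A\leq\operatorname{rank}\A$.
\end{Lemma}

\begin{proof}
We may assume that $\A$ is saturated, of rank $j$. It is then a subbundle of $\U$ outside a set of codimension $2$. Write $c_1(\A)=ah+\pi^*\Lambda$. Restricting to a general fiber and using Lemma \ref{line}(1), we get $a\leq j$. On $S^\circ$ there is a map $\det\A\to\bigwedge^j\U$, and it is non-zero at the generic point of the divisor $Z$. Thus $\O_C(\Lambda)$ has a non-zero map to a trivial bundle, and $\deg\Lambda\leq0$. Now apply \eqref{deg}.
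\end{proof}

The next lemma is a variant of \cite[Proposition 3.2]{Yu}. The alternating sum in the proof is Yu's. Using log-concavity to compare its terms lets us treat subsheaves whose determinant is not a multiple of $h$.

\begin{Lemma}\label{slopeF}
Every subsheaf $\A\subset\F$ satisfies $\deg\A\leq0$.
\end{Lemma}

\begin{proof}
We may assume that $\A$ is saturated, of rank $j\leq c\leq k$. Its preimage in $V^*\otimes\O_S$ is saturated, of rank $j+1$ and degree $\deg\A-D$. Resolving the corresponding rational map to a Grassmannian, we get a smooth projective variety $S'$, birational over $S$, on which this preimage extends to a subbundle $\E'\subset V^*\otimes\O_{S'}$. Set
\[\gamma_i=c_i(\E'^*)\,h^{k+1-i},\qquad0\leq i\leq k+1.\]
Then $\gamma_0>0$. Since $S'\to S$ is an isomorphism outside a set of codimension $2$ in $S$, the projection formula gives $\gamma_1=(D-\deg\A)\gamma_0$.

Let $T\subset V\otimes\O_{S'}$ be the annihilator of $\E'$, which has rank $n-j\geq1$. Let $\zeta$ be the pullback of the hyperplane class under $\pp T\to\pp V$. The total Segre class of $T$ is $c(\E'^*)$, so $\gamma_i=\zeta^{n-j-1+i}h^{k+1-i}$ on $\pp T$. The mixed intersection numbers of two ample classes form a positive log-concave sequence \cite[Example 1.6.4]{Laz}. Approximating the nef classes $\zeta$ and $h$ by ample ones, we get
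\[0\leq\gamma_0\gamma_{i+1}\leq\gamma_1\gamma_i,\qquad0\leq i\leq k.\]
Suppose that $\deg\A>0$. Then the sequence $\gamma_i/D^i$ is non-negative and non-increasing, and its first step is a strict decrease. Therefore
\[c_{j+1}(\E'(Dh))\,h^{k-j}=D^{j+1}\sum_{i=0}^{j+1}(-1)^i\frac{\gamma_i}{D^i}>0.\]
This is impossible, because $\nabla f$ is a nowhere vanishing section of the rank $j+1$ bundle $\E'(Dh)$.
\end{proof}

For a non-zero torsion-free sheaf on $S$, let $\mu_{\max}$ be the largest ratio of degree to rank among its non-zero subsheaves. The curve class $h^k$ is movable, and for slopes with respect to a movable class on a complex projective manifold one has
\[\mu_{\max}\bigl((\A\otimes\A')^{**}\bigr)=\mu_{\max}(\A)+\mu_{\max}(\A')\]
by \cite[Theorem 4.2]{GKP}. The two lemmas thus give
\begin{equation}\label{tensor}
\mu_{\max}\bigl((\F^{\otimes i}\otimes\U^{\otimes j})^{**}\bigr)\leq j\qquad\text{for all }i,j\geq0.
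\end{equation}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec-AB}

We keep the notation of Section \ref{sec-cone} and derive three restrictions on a family with $k\geq c$.

\subsection{Splitting the conormal sequence}

\begin{Proposition}\label{split}
If $k\geq c$, then $e\geq2D-c+1$.
\end{Proposition}

\begin{proof}
Put $\epsilon=e-D$, and suppose for a contradiction that $\epsilon\leq D-c$. Since $c\geq1$, we have $\epsilon<D$. Consider the Koszul complex on $S$ with terms
\[K^i=\textstyle\bigwedge^iV^*\otimes\O\bigl((\epsilon+(i-c)D)h\bigr)\]
and differential $\nabla f\wedge-$. It is exact, as $\nabla f$ vanishes nowhere. By \eqref{det}, the inclusion of $\det\E$ in $\bigwedge^{c+1}V^*\otimes\O$ is a non-zero section $\tau$ of $K^{c+1}$. It is a cocycle, because $\nabla f$ takes values in $\E$.

For $1\leq i\leq c$, the bundle $K^{c-i}$ is a sum of copies of $\O((\epsilon-iD)h)$. Here $\epsilon-iD<0$ and $i<\dim S$, so $H^i(S,K^{c-i})=0$ by Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz}. If $\mathcal Z^i\subset K^i$ denotes the sheaf of cocycles, we obtain injections
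\[H^1(\mathcal Z^c)\hookrightarrow H^2(\mathcal Z^{c-1})\hookrightarrow\cdots\hookrightarrow H^{c+1}(\mathcal Z^0)=0.\]
Hence
\[\tau=\nabla f\wedge\omega\qquad\text{for some non-zero }\omega\in H^0\bigl(S,\textstyle\bigwedge^cV^*\otimes\O(\epsilon h)\bigr).\]

We claim that $\omega$ takes values in $(\bigwedge^c\E)(\epsilon h)$ on $S^\circ$. Filter $\bigwedge^cV^*\otimes\O_{S^\circ}$ by the subbundles $\bigwedge^i\E\wedge\bigwedge^{c-i}V^*$, whose graded pieces are $\bigwedge^i\E\otimes\bigwedge^{c-i}\U$. Filter $\bigwedge^{c+1}V^*\otimes\O_{S^\circ}$ in the same way. Let $i$ be the largest index such that $\omega$ lies in step $i$, and suppose that $i<c$. Since $\tau$ lies in step $c+1$, its image in the graded piece $i+1$ is zero. So the non-zero image of $\omega$ in $\bigwedge^i\E\otimes\bigwedge^{c-i}\U(\epsilon h)$ is killed by $\nabla f\wedge-$, acting on the first factor.

The kernel of $\nabla f\wedge-$ on $\bigwedge^i\E$ is zero if $i=0$, and is $(\bigwedge^{i-1}\F)(-Dh)$ otherwise. Thus $i\geq1$, and we have a non-zero map
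\[\O((D-\epsilon)h)\longrightarrow\textstyle\bigwedge^{i-1}\F\otimes\bigwedge^{c-i}\U\subset\F^{\otimes(i-1)}\otimes\U^{\otimes(c-i)}\]
on $S^\circ$. It extends to a map into the reflexive hull on $S$. By \eqref{tensor}, $D-\epsilon\leq c-i\leq c-1$, contrary to our assumption. This proves the claim.

By \eqref{det}, the wedge product identifies $(\bigwedge^c\E)(\epsilon h)$ with $\mathcal Hom(\E,\O(-Dh))$ on $S^\circ$. The equation $\nabla f\wedge\omega=\tau$ then says that $\omega$ is a retraction of $\E$ onto $\O(-Dh)$. On a general fiber, $\F_L$ is therefore isomorphic to a direct summand of $\E_L\subset V^*\otimes\O_L$, so it has no positive summand. This contradicts Lemma \ref{line}(2).
\end{proof}

\subsection{Vanishing at the vertex}

For $j\geq0$, let $\F_j\subset\F$ be the saturated subsheaf whose restriction to a general fiber is the sum of the summands of $\F_L$ of degree greater than $-j$. Explicitly, $\F_j((j-1)h)$ is the saturation of the image of $\pi^*\pi_*\F((j-1)h)\to\F((j-1)h)$. Write
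\[c_1(\F_j)=b_jh-\pi^*\Lambda_j,\qquad\lambda_j=\deg\Lambda_j,\qquad w_j=\operatorname{rank}(\F/\F_j).\]

\begin{Proposition}\label{jets}
If $k\geq c$, then for every $J\geq0$,
\[\sum_{j=0}^J(\lambda_j-jw_j)\leq\binom r2.\]
\end{Proposition}

\begin{proof}
Let $\K=\pi_*\G^*$. By \eqref{G}, it is the kernel of the map $V\otimes\O_C\to\bigoplus_{i=0}^D\O(iH)$ with components $g_i$. By \eqref{basis}, it is also the kernel of the generically surjective map $V\otimes\O_C\to\bigoplus_{i=0}^{r-1}\O(iH)$. So $\deg\K\geq-\binom r2$. Subsheaves of $\K$ lie in a trivial bundle and have non-positive degree. Hence every quotient of $\K$ has degree at least $-\binom r2$.

Put $\W_j=\pi_*(\F^*(-jZ))$. Lemma \ref{line}(1) gives $H^1(\U_L^*)=0$, so the dual of \eqref{FGU} shows that $\K\to\W_0$ is generically surjective. Therefore
\begin{equation}\label{lower}
\deg(\W_0/\W_{J+1})\geq-\binom r2.
\end{equation}

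Let $\A_j=(\F/\F_j)^*$, the kernel of $\F^*\to\F_j^*$. On a general fiber, the summands of $\F_j^*$ have degree less than $j$. So the torsion-free sheaf $\pi_*(\F_j^*(-iZ))$ is zero for $i\geq j$, and $\W_i=\pi_*(\A_j(-iZ))$ for $i\geq j$. Restriction to $Z$ now gives an injection
\[\W_j/\W_{j+1}\hookrightarrow\A_j|_Z\otimes\O(jH).\]
It is generically surjective, since on a general fiber the summands of $\A_j$ have degree at least $j$.

The sheaf $\A_j$ is reflexive, so it is locally free outside a set of codimension at least $3$ in $S$. That set has codimension at least $2$ in $Z$. Thus
\[c_1(\A_j|_Z)=\bigl(c_1(\F_j)-c_1(\F)\bigr)|_Z=-\Lambda_j,\]
and $\deg(\W_j/\W_{j+1})\leq jw_j-\lambda_j$. Sum over $j$ and compare with \eqref{lower}.
\end{proof}

\begin{Corollary}\label{wbound}
If $k\geq c$, then $w\,r(r-1)>(D-z)^2$. In particular $w\geq1$.
\end{Corollary}

\begin{proof}
Lemma \ref{slopeF} and \eqref{deg} give $\lambda_j\geq b_j$. If $-q_1,\ldots,-q_w$ are the degrees of the negative summands of $\F_L$, then
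\[b_j-jw_j=b-\sum_{i=1}^w\min\{q_i,j\}\geq b-jw.\]
By Proposition \ref{jets}, $(J+1)(b-Jw/2)\leq\binom r2$ for all $J\geq 0$. As $b>0$, this forces $w\geq1$. For $J=\lfloor b/w\rfloor$, the left side is greater than $b^2/(2w)$. Finally, $b\geq D-z$ by Lemma \ref{line}(2).
\end{proof}

\subsection{Codimension two}
When $c=2$, the two propositions contradict each other.

\begin{Proposition}\label{three}
If $k\geq c$, then $c\geq3$.
\end{Proposition}

\begin{proof}
We have $c\geq\nu+w\geq2$. Suppose that $c=2$. Then $\nu=w=1$, and
\[\F_L\cong\O(b)\oplus\O(-q),\]
where $b\geq2$ and $\O(b)$ is the unique summand of $\G|_L$ of degree at least $2$. Since $\deg\F_L=D-e$, Proposition \ref{split} gives $q=e-D+b\geq D+1$. So $\F_j=\F_0$ and $w_j=1$ for $0\leq j\leq D$.

We next bound $\lambda_0$ from below. Put $m=D+b-2$. Pulling back \eqref{G} along $\O(b)\to\G|_L$ gives an extension class
\[\theta_L\in H^1(\O_L(-D-b))\cong H^0(\O_L(m))^*.\]
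Up to a scalar it depends only on $L$, and it is non-zero because $\O(b)$ has no non-zero map to a trivial bundle. The $m$th powers of linear forms span $H^0(\O_L(m))$. So for all but finitely many points of $L$, the functional $\theta_L$ is non-zero on the $m$th power of the linear form vanishing at that point. This is a dense open condition on pairs, and we may assume that $(L_0,p)$ was chosen to satisfy it.

The sheaf $\F_0$ has rank one and is saturated in $\G$, so it is the line bundle $\O(bh-\pi^*\Lambda_0)$. Pulling back \eqref{G} along $\F_0\to\G$ gives a class in $H^1(S,\O(-(D+b)h+\pi^*\Lambda_0))$. The relative canonical class of $\pi$ is $-2h+\pi^*H$. By relative duality, our class therefore induces a map
\[\pi_*\O(mh)\otimes\O(H)=\bigoplus_{i=0}^m\O((i+1)H)\longrightarrow\O(\Lambda_0),\]
whose fiber at a general $L\in C$ is $\theta_L$. By the choice of $p$, it is non-zero on the summand $i=m$. Hence $\lambda_0\geq m+1\geq d$.

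Proposition \ref{jets} with $J=D$ now gives
\[\binom{d+1}2=\sum_{j=0}^D(d-j)\leq\binom r2,\]
which is false because $r<d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Suppose that $\dim B>n-3$. By \eqref{dimB}, we have $k\geq c$ and $\dim B=n-3+(k-c+1)$. We bound $k-c+1$ in three ways.

Lemma \ref{line}(1) and Proposition \ref{split} give $2D-c+1\leq n-2-c-k$, that is, $k\leq n-2d-1$. Since $c\geq3$,
\[k-c+1\leq n-2d-3.\]
Lemma \ref{kr} and the inequality $c\geq3$ give
\[k-c+1\leq r-4\leq d-5.\]
Finally, $k\leq r-2=\nu+z-1$ and $c\geq\nu+w$, so Corollary \ref{wbound} gives
\[k-c+1\leq z-w\leq z-1-\left\lfloor\frac{(D-z)^2}{r(r-1)}\right\rfloor.\]
The first two bounds prove Theorem \ref{A}, and the last two prove the inequality in Theorem \ref{B}. The cases $r\leq 4$ and $z\leq 1$ follow at once. If $d\geq r^{3/2}+r$, then $z\leq r-2$ gives $D-z\geq r^{3/2}$, so the last bound is negative.
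\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec-C}

\begin{Proposition}\label{obstructed}
If $k\geq c$, then some line $L\in C_0$ has $H^1(N_{L/X})\neq0$.
\end{Proposition}

\begin{proof}
Let $\mathcal B=\bigoplus_{i=0}^D\O_{C_0}(-i-1)$. We write an element of its fiber over $[y]$ as $(\xi_iy^{\otimes(i+1)})_{0\leq i\leq D}$, with $\xi_i\in\cc$. The equation
\[\sum_{i=0}^D\xi_ig_i(y)=0\]
defines a closed subset of $\pp\mathcal B$, which dominates $C_0$ by \eqref{basis}, as $r\leq D$. Let $\Xi$ be an irreducible component that dominates $C_0$. Then $\dim\Xi\geq k\geq c$. The line bundle $\O_\Xi(1)$ is ample, since $\mathcal B^*$ is a sum of ample line bundles. The formula
\[\alpha=\sum_{i=0}^{D-1}\xi_ig_{i+1}(y)\]
defines a map $\alpha:\O_\Xi(-1)\to V^*\otimes\O_\Xi$.

Take a point of $\Xi$, and parameterize its line $L$ by $sp+ty$. For any number $\xi_{-1}$, let $\eta$ be the non-zero functional on $H^0(\O_L(d))$ with $\eta(s^{d-i}t^i)=\xi_{i-1}$ for $0\leq i\leq d$. By \eqref{taylor} and the equation of $\Xi$,
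\begin{equation}\label{eta}
\eta\bigl(\nabla f(sp+ty)\cdot(sv_0+tv_1)\bigr)=(\xi_{-1}g_0+\alpha)(v_0)\qquad\text{for all }v_0,v_1\in V.
\end{equation}

Suppose first that $L$ is general in $C_0$. Then $\U_L^*(1)$ is globally generated, by Lemma \ref{line}(1). So each vector $v_0$ in the affine tangent space of $Y$ at $p$ extends to a section $sv_0+tv_1$ of $\U_L^*(1)$, and this section is annihilated by $\nabla f$. Taking $\xi_{-1}=0$ in \eqref{eta} gives $\alpha(v_0)=0$. Hence $\alpha$ takes values in the fiber $\E_{Y,p}$ at a general point of $\Xi$, and so at every point.

The space $\E_{Y,p}/\cc g_0$ has dimension $c$. Thus $\alpha$ modulo $g_0$ is given by $c$ sections of the ample line bundle $\O_\Xi(1)$, and these have a common zero. At such a point we can choose $\xi_{-1}$ with $\xi_{-1}g_0+\alpha=0$. By \eqref{eta}, the map $\nabla f:V\otimes H^0(\O_L(1))\to H^0(\O_L(d))$ is then not surjective. Its cokernel is $H^1(N_{L/X})$.
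\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Every component of $F(X)$ has dimension at least $2n-d-3$. For $n\geq d$ equality holds, by \cite{Yu} or by Theorem \ref{A}. So the singular points of $F(X)$ are exactly the lines with $H^1(N_{L/X})\neq0$.

Suppose that $\dim B>n-3$, so that $k\geq c$. By Proposition \ref{obstructed}, such a line passes through a general point of $Y$. Lemma \ref{kr} gives $c\leq k\leq r-2\leq d-3$. Therefore the singular locus of $F(X)$ has dimension at least
\[\dim Y-1=n-2-c\geq n-d+1,\]
contrary to the hypothesis.
\end{proof}

\section{Sharpness and the class of $\NF(X)$}\label{sec-class}

We use the classical description of lines on the Fermat hypersurface.

\begin{Example}\label{fermat}
Let $f=x_0^d+\cdots+x_n^d$. A parameterized line on $X$ is a tuple of linear forms $(\ell_0,\ldots,\ell_n)$ in two variables, not all proportional, with $\sum\ell_i^d=0$. Group the indices of the non-zero $\ell_i$ into proportionality classes $I_1,\ldots,I_\rho$, and write $\ell_i=u_im_j$ for $i\in I_j$, with $u_i\in\cc^*$. The $N$th powers of at most $N+1$ pairwise non-proportional linear forms are independent. So the partial derivatives of $f$ span a space of dimension $\min\{\rho,d\}$ on the line. The line is therefore non-free exactly when $\rho\leq d-1$, and then $r=\rho$.

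For $\rho\leq d-1$, the condition $\sum\ell_i^d=0$ is equivalent to the $\rho$ equations $\sum_{i\in I_j}u_i^d=0$. These can be solved exactly when all $|I_j|\geq2$. In that case the tuples with given classes depend on
\[\rho+\sum_j(|I_j|-1)\leq n+1\]
parameters, with equality when the $I_j$ cover $\{0,\ldots,n\}$. Dividing by $\mathrm{GL}_2$, we find that $\dim\NF(X)=n-3$. Moreover, for each $r$ with $2\leq r\leq\min\{d-1,(n+1)/2\}$, some stratum with $r(\vec a)=r$ has dimension $n-3$.
\end{Example}

\begin{proof}[Proof of Corollary \ref{D}]
As noted in Section \ref{sec-C}, the scheme $F(X)$ has pure dimension $2n-d-3$. It is the zero scheme of a section of $\Sym^d\mathcal S^*$, so it is a local complete intersection with class $c_{d+1}(\Sym^d\mathcal S^*)$.

Following \cite{La}, we regard $\NF(X)$ as the locus in $F(X)$ where the map $\mathcal Q\to\Sym^{d-1}\mathcal S^*$ induced by $\nabla f$ is not surjective. The two bundles have ranks $n-1$ and $d$. So every component of this locus has codimension at most $n-d$, and dimension at least $n-3$.

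The same construction applies to the universal Fano scheme over the space $U$ of smooth hypersurfaces. Every component of the universal non-free locus thus has dimension at least $\dim U+n-3$. By Example \ref{fermat}, one fiber over $U$ is non-empty of dimension $n-3$. A component meeting that fiber dominates $U$, and surjects onto $U$ by properness. So $\NF(X)$ is never empty.

Under the hypotheses of (1), Theorems \ref{A} and \ref{C} now show that $\NF(X)$ has pure dimension $n-3$. A degeneracy locus of the expected codimension in a Cohen--Macaulay scheme is Cohen--Macaulay, and its class is given by Porteous' formula \cite[Theorem 14.4]{Fu}. Applying that formula to the dual map $\Sym^{d-1}\mathcal S\to\mathcal Q^*$ proves (1).

Free lines are smooth points of $F(X)$, so the codimension bound in (2) follows from Theorem \ref{A}. For $n\geq d+4$ this bound is at least $4$. By Grothendieck's theorem \cite[Exp.~XI, Corollaire 3.14]{SGA2}, a local complete intersection that is regular in codimension $3$ is locally factorial.
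\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR} R. Beheshti, S. Mukhopadhyay and E. Riedl, \emph{Separable rational connectedness and $k$-plane sections of hypersurfaces}, arXiv:2512.15903.

\bibitem{BR} R. Beheshti and E. Riedl, \emph{Linear subspaces of hypersurfaces}, Duke Math. J. \textbf{170} (2021), 2263--2288.

\bibitem{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{LT} J. M. Landsberg and O. Tommasi, \emph{On the Debarre--de Jong and Beheshti--Starr conjectures on hypersurfaces with too many lines}, arXiv:0810.4158.

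\bibitem{La} H. K. Larson, \emph{Normal bundles of lines on hypersurfaces}, Michigan Math. J. \textbf{70} (2021), 115--131; arXiv:1705.01972.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Yu} C. Yu, \emph{Dimensions of Fano schemes of lines on hypersurfaces}, arXiv:2610.38812.

\end{thebibliography}

\end{document}
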